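\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\gR{\mathrel{\mathcal{R}}}
\newcommand\gL{\mathrel{\mathcal{L}}}
\newcommand\gH{\mathrel{\mathcal{H}}}

\begin{document}
\title[Finite Bases for Triangular Matrix Monoids]{The Finite Basis Problem for Upper Triangular Matrix Monoids over Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the monoids of $2\times 2$ and $3\times 3$ upper triangular matrices over any finite field have finite bases of semigroup identities. Together with known results in higher dimensions, this shows that the monoid of $n\times n$ upper triangular matrices over a finite field is finitely based if and only if $n\leq 3$. In dimension two we give an explicit basis, and in dimension three we show that identities in ten letters suffice. The proofs start from the polynomials which Daviaud, Johnson and Kambites introduced to describe identities of tropical matrices. More generally, we solve the finite basis problem for upper triangular matrices over an arbitrary field with non-zero diagonal entries drawn from a given finite group; in characteristic zero these monoids are non-finitely based in every dimension $n\geq 3$. This answers several questions of Hu, Luo and Volkov.
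\end{abstract}

\maketitle

\section{Introduction}

A semigroup is \emph{finitely based} if all of its identities follow from finitely many of them. Every finite group is finitely based \cite{OP64}, but Perkins \cite{P69} found a monoid of six $2\times 2$ matrices which is not, and matrix monoids have been a central source of examples and problems ever since. For the monoid of all $n\times n$ matrices over a finite field the question was settled by Sapir \cite{S87}: there is no finite basis for any $n\geq 2$.

The monoid $T_n(F)$ of upper triangular matrices over a finite field $F$ has proved more resistant. In 2003 Volkov and Goldberg \cite{VG03} showed that it is \emph{inherently} non-finitely based (that is, lies in no finitely based locally finite variety) precisely when $n\geq 4$ and $|F|\geq 3$. Gusev, Sapir and Volkov \cite{GSV25} later showed that $T_n(\mathbb{F}_2)$ is non-finitely based for $n\geq 4$. In dimensions two and three, the only case decided so far is the eight-element monoid $T_2(\mathbb{F}_2)$, for which Zhang, Li and Luo \cite{ZLL12} found a finite basis. The remaining cases are posed as Problems 2.1 and 2.2 in a recent paper of Hu, Luo and Volkov \cite{HLV26}. We shall show that $T_2(F)$ and $T_3(F)$ are finitely based for every finite field $F$, so that $T_n(F)$ is finitely based exactly when $n\leq 3$ (Corollary~\ref{cor_finitefield}).

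Our starting point is an idea from tropical algebra. Daviaud, Johnson and Kambites \cite{DJK18} attach to a word one polynomial for each short scattered subword, recording which letters lie between the letters of the subword. They show that an identity holds for upper triangular tropical matrices exactly when the polynomials of its two sides define the same functions. Johnson and Fenner \cite{JF19} observed that this remains true over any commutative semiring. In Section~\ref{sec_identities} we apply it to the monoid $T_n(F,D)$ of upper triangular matrices over a field $F$ whose diagonal entries are zero or lie in a finite subgroup $D$ of $F^\times$. Here the polynomials have canonical reduced forms. By comparing coefficients we find that, for $n=2,3$, an identity can be cut at the first and last occurrences of its letters into identities of a completely regular submonoid $S_n$.

The monoid $S_2$ is a group, and in Section~\ref{sec_two} this leads quickly to a basis of three monoid identities for $T_2(F,D)$ in positive characteristic. Beyond the case of $\mathbb{F}_2$, a finite basis was previously known when $D$ is trivial, by work of Chen, Hu and Luo \cite{CHL16}.

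Dimension three takes more work. Section~\ref{sec_S3} studies monoids which satisfy the eight-letter identities of $S_3$. We show that, within a maximal subgroup of such a monoid, the failure of an identity in any number of letters is measured by a \emph{linear} function of words, and that this function is determined by the polynomials. Section~\ref{sec_three} deduces that, in positive characteristic, the identities of $T_3(F,D)$ follow from those in ten letters (Theorem~\ref{thm_three}). The cases $D=\{1\}$ and $D=\{1,-1\}$ of our results answer Problems 2.3 and 2.6 of \cite{HLV26}.

Finally, Section~\ref{sec_zero} turns to characteristic zero. Volkov \cite{V15} proved that $T_3(\mathbb{R},\{1\})$ is non-finitely based, but the corresponding question for $n\geq 4$ has remained open (see \cite[Table 1]{HLV26}). The decomposition of Section~\ref{sec_identities}, together with a count of the possible polynomials, shows that there is no finite basis in any dimension $n\geq 3$. This completes the solution of the finite basis problem for all the monoids $T_n(F,D)$ (Theorem~\ref{thm_classification}).

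\section{Preliminaries}
\label{sec_defs}

\subsection{Triangular matrix monoids}
Throughout, $F$ is a field with prime subfield $K$, and $D$ is a finite subgroup of $F^\times$, of order $d$. Thus $D$ is the set of roots of $x^d-1$, and the characteristic of $F$ does not divide $d$. We write $T_n(F,D)$, or just $T_n$, for the multiplicative monoid of $n\times n$ upper triangular matrices over $F$ with diagonal entries in $D\cup\{0\}$. If $F$ is finite then $T_n(F)=T_n(F,F^\times)$. We shall use the submonoids
\begin{align*}
G_n &= \{ x\in T_n \mid x_{i,i}\neq 0 \text{ for all } i\},\\
S_n &= \{ x\in T_n \mid x_{1,1}\neq 0 \text{ and } x_{n,n}\neq 0\}.
\end{align*}
The first is the group of units of $T_n$, and $S_2=G_2$. Identity matrices are denoted by $1$, and matrix units by $E_{i,j}$.

\subsection{Identities and bases}
Words are taken over a fixed countably infinite set of letters, and an \emph{alphabet} is a finite subset of this set. The free monoid on an alphabet $\Sigma$ is denoted by $\Sigma^*$, its identity by $1$, and its monoid algebra over $K$ by $K\langle\Sigma\rangle$. For a word $w$ we write $|w|$ for its length, $|w|_s$ for the number of times the letter $s$ appears, and $\supp(w)$ for the set of letters which appear, called the \emph{support}. A \emph{substitution} replaces letters by possibly empty words.

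An \emph{identity} $w=v$ is a pair of words over some alphabet $\Sigma$. It \emph{holds} in a monoid $M$ if $\phi(w)=\phi(v)$ for all monoid morphisms $\phi:\Sigma^*\to M$. Given a set $\Lambda$ of identities, we write $w\equiv v$ if $w$ can be transformed into $v$ by finitely many \emph{steps}, each replacing a factor $\phi(U)$ by $\phi(V)$, where $\phi$ is a substitution and $U=V$ or $V=U$ belongs to $\Lambda$. A set $\Lambda$ of identities of $M$ is a \emph{basis} for $M$ if $w\equiv v$ for every identity $w=v$ of $M$.

Since $T_n$ contains the zero and identity matrices, the two sides of any of its identities have the same support. It follows that a basis for $T_n$ yields a basis for its semigroup identities, on deleting sets of letters in all possible ways and discarding $1=1$. Conversely, a basis for the semigroup identities is a basis in our sense. So it makes no difference to the finite basis problem whether $T_n$ is viewed as a monoid or as a semigroup.

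We shall need a theorem of Birkhoff \cite{B35} (see also \cite[Section V.4]{BS81}): for any finite monoid and any $k$, the identities of the monoid in at most $k$ letters all follow from finitely many of them.

\subsection{Completely regular monoids}
We use Green's relations $\mathcal{R}$, $\mathcal{L}$ and $\mathcal{H}$ as in \cite{H95}. Recall that an idempotent is a left identity for its $\mathcal{R}$-class and a right identity for its $\mathcal{L}$-class. A monoid satisfying $x^{e+1}=x$ for some $e\geq 1$ is \emph{completely regular}: the $\mathcal{H}$-class of each element $x$ is a group, with identity $x^e$.

\begin{lemma}\label{lemma_cr}
Let $M$ satisfy $x^{e+1}=x$, let $\phi:\Sigma^*\to M$ be a morphism, and let $s,t\in\Sigma^*$ with $\supp(t)\subseteq\supp(s)$. Then
$$\phi(st)\gR\phi(s)\gL\phi(ts) \quad\text{and}\quad \phi(sts)^e=\phi(s)^e.$$
\end{lemma}
\begin{proof}
By Clifford's theorem \cite[Section 4.1]{H95}, $M$ is a semilattice of completely simple semigroups, so words with the same support have images in the same completely simple component. For $a,b$ in such a component we have $a\gR ab\gL b$. Apply this to $\phi(st)=\phi(s)\phi(s^et)$, to $\phi(ts)=\phi(ts^e)\phi(s)$, and to $\phi(sts)=\phi(s)\phi(ts)=\phi(st)\phi(s)$. The last gives $\phi(sts)\gH\phi(s)$.
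\end{proof}

\section{Identities in $T_n$}
\label{sec_identities}

In this section $F$ may have any characteristic. We first describe the identities of $T_n$ by polynomials, and then use this description to reduce the study of $T_2$ and $T_3$ to that of $S_2$ and $S_3$.

Let $w\in\Sigma^*$ and let $u=u_1\cdots u_k$, where $k\geq 0$ and each $u_i\in\Sigma$. Following \cite[Section 5]{DJK18}, we define a polynomial in commuting variables $x(s,i)$ by
$$f_u^w \ = \sum_{w=r_0u_1r_1\cdots u_kr_k}\ \prod_{i=0}^k\ \prod_{s\in\Sigma} x(s,i)^{|r_i|_s},$$
where the sum is over all factorisations of the form shown. We regard its coefficients as elements of $K$.

The \emph{type} $[w]$ of $w$ is its class under the congruence on $\Sigma^*$ generated by the relations $st=ts$ and $s^{d+1}=s$ for $s,t\in\Sigma$. The type determines the support, and also the diagonal of $\phi(w)$ for each morphism $\phi:\Sigma^*\to T_n$. Let $I$ be the ideal of $K\langle\Sigma\rangle$ generated by the elements $st-ts$ and $s^{d+1}-s$, and let $J$ be the ideal generated by the elements $st-ts$ and $s^d-1$.

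The equivalence of (i) and (ii) below is the criterion of \cite{DJK18, JF19}, adapted to our diagonal entries. Counting factorisations modulo a prime is also familiar from the theory of triangularisable finite semigroups \cite{AMSV09}. Condition (iii) is an analogue of classical descriptions of the polynomial identities of triangular matrix algebras \cite{L74, M71}, and we obtain it by an expansion in the style of Fox's calculus \cite{F53}.

\begin{proposition}\label{prop_criterion}
For $w,v\in\Sigma^*$ the following are equivalent:
\begin{itemize}
\item[(i)] $w=v$ holds in $T_n$;
\item[(ii)] for all $0\leq k\leq n-1$, all letters $u_1,\dots,u_k$ and all types $\tau_0,\dots,\tau_k$, the number of factorisations $w=r_0u_1r_1\cdots u_kr_k$ with $[r_i]=\tau_i$ for every $i$ is equal in $K$ to the corresponding number for $v$;
\item[(iii)] $w-v\in I^n$.
\end{itemize}
Moreover, $w=v$ holds in $G_n$ if and only if $w-v\in J^n$.
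\end{proposition}
\begin{proof}
Suppose (i) holds, and choose values $x(s,i)\in D\cup\{0\}$ for $s\in\Sigma$ and $0\leq i\leq n-1$. Let $\phi(s)$ have diagonal $(x(s,0),\dots,x(s,n-1))$, entry $1$ in position $(i,i+1)$ whenever $1\leq i\leq k$ and $u_i=s$, and zeros elsewhere. Then $\phi(w)_{1,k+1}$ is the value of $f_u^w$, so $f_u^w$ and $f_u^v$ agree whenever the variables lie in $D\cup\{0\}$. Reduce both polynomials using the rule $x^{d+1}=x$. The results have degree at most $d$ in each variable and agree on a product of sets of size $d+1$, so they are equal. Their coefficients are the numbers in (ii).

Suppose (ii) holds. Choose a representative $\overline{r}$ of each type $[r]$, with $\overline{1}=1$. For $s\in\Sigma$ the element $g(r,s)=\overline{r}s-\overline{rs}$ lies in $I$, and depends only on $[r]$ and $s$. By telescoping,
$$w \ = \ \overline{w}+\sum_{w=r_0u_1r} g(r_0,u_1)\,r,$$
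where $u_1$ ranges over letters. Applying the same formula to each $r$, and repeating, we find that $w$ is congruent modulo $I^n$ to
$$\sum_{k=0}^{n-1}\ \sum_{w=r_0u_1r_1\cdots u_kr_k} g(r_0,u_1)\cdots g(r_{k-1},u_k)\,\overline{r_k}.$$
By (ii) this is equal to the corresponding expression for $v$, which gives (iii).

If (iii) holds then so does (i), since the linear extension of any morphism $\Sigma^*\to T_n$ sends $I$ to strictly upper triangular matrices, and hence $I^n$ to zero.

The same proof applies to $G_n$, using the rule $x^d=1$ in place of $x^{d+1}=x$, both for polynomials and in the definition of types, and using $D$ in place of $D\cup\{0\}$.
\end{proof}

The next lemma explains the role of $S_n$: its identities become identities of $T_n$ once all their letters appear on both sides of them.

\begin{lemma}\label{lemma_context}
Suppose $u=v$ holds in $S_n$, and $P$ and $Q$ are words whose supports both contain $\supp(uv)$. Then $PuQ=PvQ$ holds in $T_n$.
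\end{lemma}
\begin{proof}
Let $\phi$ be a morphism to $T_n$. For $s\in\supp(uv)$ obtain $\psi(s)\in S_n$ from $\phi(s)$ by changing the $(1,1)$ and $(n,n)$ entries to $1$ where they are zero. Expand an entry of $\phi(P)\psi(u)\phi(Q)$ as a sum over non-decreasing sequences of indices. If a term uses an altered $(1,1)$ entry of some $\psi(s)$, then it also has the factor $\phi(P)_{1,1}$, which is zero because $s$ occurs in $P$. Likewise a term using an altered $(n,n)$ entry has the factor $\phi(Q)_{n,n}=0$. Hence $\phi(PuQ)=\phi(P)\psi(u)\phi(Q)$. The same holds for $v$, and $\psi(u)=\psi(v)$.
\end{proof}

Call an occurrence of a letter in a word \emph{extreme} if it is the first or the last occurrence of that letter. Each non-empty word factorises uniquely as
$$w=a_0w_1a_1\cdots w_la_l,$$
where the letters $a_i$ displayed are its extreme occurrences. We call $a_0\cdots a_l$ the \emph{skeleton} of $w$, and the possibly empty word $w_i$ its $i$th \emph{block}. Every letter of $w_i$ appears both among $a_0,\dots,a_{i-1}$ and among $a_i,\dots,a_l$.

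\begin{theorem}\label{thm_blocks}
Let $n\in\{2,3\}$ and let $w,v$ be non-empty words. Then $w=v$ holds in $T_n$ if and only if $w$ and $v$ have the same skeleton, and $w_i=v_i$ holds in $S_n$ for each pair of corresponding blocks.
\end{theorem}
\begin{proof}
The condition is sufficient by Lemma~\ref{lemma_context}, applied to one block at a time. For necessity, suppose that $w=v$ holds in $T_n$.

Define the \emph{profile} of an occurrence $r_0ar_1$ of a letter $a$ to be the triple $([r_0],a,[r_1])$. The profile determines whether the occurrence is extreme. It also determines the \emph{height}
$$|\supp(r_0)|+|\supp(r_0)\setminus\supp(ar_1)|,$$
which is the number of first occurrences plus the number of last occurrences lying in $r_0$. As we move along a word, the height increases strictly just after each extreme occurrence, and is otherwise constant.

The profile of an extreme occurrence can arise at most once in any word. So by Proposition~\ref{prop_criterion}(ii) with $k=1$, the extreme occurrences of $w$ and of $v$ have the same set of profiles. Ordering these by height, we see that the words have the same skeleton $a_0\cdots a_l$, and that corresponding extreme occurrences have equal profiles. An occurrence lies in the $i$th block exactly when it is not extreme and has the same height as $a_i$. Thus both ``being the $i$th extreme occurrence'' and ``lying in the $i$th block'' are conditions on the profile, and are the same conditions for $w$ as for $v$.

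Fix $i$ and write $w=Pw_iQ$ and $v=P'v_iQ'$. The profiles of $a_{i-1}$ and $a_i$ show that $[P]=[P']$ and $[Q]=[Q']$. Let $\phi$ be a morphism to $S_n$, and put $\alpha(r)=\phi(r)_{1,1}$ and $\gamma(r)=\phi(r)_{n,n}$. These are non-zero, multiplicative, and depend only on $[r]$. Since $[w]=[v]$, cancellation gives $\alpha(w_i)=\alpha(v_i)$ and $\gamma(w_i)=\gamma(v_i)$. Now consider
$$Z \ = \ \sum \alpha(r_0)\,\phi(a)_{1,n}\,\gamma(r_1),$$
summed over occurrences $w=r_0ar_1$ in the $i$th block. Both the summand and the condition for its inclusion depend only on the profile, so by Proposition~\ref{prop_criterion}(ii) the sum is the same for $v$. If $n=2$ then $Z=\alpha(P)\phi(w_i)_{1,2}\gamma(Q)$, and we conclude that $\phi(w_i)=\phi(v_i)$.

If $n=3$, put $\beta(r)=\phi(r)_{2,2}$. Summing over factorisations $w=r_0ar_1br_2$ in which the occurrences $a$ and $b$ are placed as indicated, we have
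\begin{align*}
\phi(w_i)_{2,2} &= \textstyle\sum \beta(r_1) && (a \text{ is } a_{i-1},\ b \text{ is } a_i),\\
\alpha(P)\phi(w_i)_{1,2} &= \textstyle\sum \alpha(r_0)\phi(a)_{1,2}\beta(r_1) && (a \text{ in } w_i,\ b \text{ is } a_i),\\
\phi(w_i)_{2,3}\gamma(Q) &= \textstyle\sum \beta(r_1)\phi(b)_{2,3}\gamma(r_2) && (a \text{ is } a_{i-1},\ b \text{ in } w_i),
\end{align*}
and, with both $a$ and $b$ in $w_i$,
$$\alpha(P)\phi(w_i)_{1,3}\gamma(Q) \ = \ Z+\textstyle\sum \alpha(r_0)\phi(a)_{1,2}\beta(r_1)\phi(b)_{2,3}\gamma(r_2).$$
The tuple $([r_0],a,[r_1],b,[r_2])$ determines each summand and the profiles of both occurrences. So by Proposition~\ref{prop_criterion}(ii) with $k=2$, each right-hand side is the same for $v$ as for $w$. Hence $\phi(w_i)=\phi(v_i)$ in this case too.
\end{proof}

This gives a way to recognise bases. Given a set $\Lambda$ of identities and an alphabet $A$, define a relation $\approx$ on $A^*$ by
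$$u\approx v \iff PuQ\equiv PvQ \text{ for all words } P,Q \text{ with } A\subseteq\supp(P)\cap\supp(Q).$$
This is a congruence. We denote the quotient by $M_A$, and note that $M_A$ satisfies every identity in $\Lambda$.

\begin{corollary}\label{cor_reduction}
Let $n\in\{2,3\}$ and let $\Lambda$ be a set of identities of $T_n$. Suppose that for every alphabet $A$ and every identity $u=v$ of $S_n$ over $A$ we have $u\approx v$. Then $\Lambda$ is a basis for $T_n$.
\end{corollary}
\begin{proof}
Decompose an identity $w=v$ of $T_n$ as in Theorem~\ref{thm_blocks}. The skeleton supplies every letter of $A=\supp(w_iv_i)$ on each side of the $i$th block, so we may replace $w_i$ by $v_i$ for each $i$ in turn without leaving the $\equiv$-class of $w$.
\end{proof}

\section{Triangular Groups and the Monoid $T_2$}
\label{sec_two}

From here until the end of Section~\ref{sec_three}, $F$ has characteristic $p>0$. We put $m=p$ if $p$ is odd and $m=4$ if $p=2$, and we set $e=dm$.

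In $G_n$, all $d$th powers and all commutators $[x,y]=x^{-1}y^{-1}xy$ are unitriangular. Hence $G_2$ satisfies the group laws
\begin{equation}\label{eq_laws2}
x^{dp}=[x,y]^p=[x^d,y^d]=1,
\end{equation}
and $G_3$ satisfies
\begin{equation}\label{eq_laws3}
x^{e}=[x,y]^m=[x^d,y^d]^p=[[x^d,y^d],z^d]=1.
\end{equation}
We need to know that these imply all the other laws. This is a routine consequence of Jennings' theorem \cite{J41}, in the following form (see \cite[Chapters 11 and 12]{DDMS}). If $R$ is a finite $p$-group with lower central series $R=R_1\geq R_2\geq\cdots$, and $\omega$ is the augmentation ideal of $\Fp R$, then
\begin{equation}\label{eq_jennings}
\{g\in R\mid g-1\in\omega^n\} \ = \prod_{ip^j\geq n} R_i^{\,p^j}.
\end{equation}

\begin{lemma}\label{lemma_groups}
A group satisfying \eqref{eq_laws2} satisfies all identities of $G_2$, and a group satisfying \eqref{eq_laws3} satisfies all identities of $G_3$. In particular, for $n\in\{2,3\}$, a monoid which satisfies the identities of $G_n$ in at most $n$ letters satisfies all identities of $G_n$.
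\end{lemma}
\begin{proof}
Let $H$ be a group satisfying the laws given for $G_n$; we may assume it is finitely generated. Let $R$ be the normal subgroup generated by the $d$th powers. Each commutator has order prime to $d$ and so is a $d$th power. Thus $H/R$ is a finite abelian group of exponent dividing $d$, and $R$ is finitely generated.

If $n=2$ then $R$ is an elementary abelian $p$-group. If $n=3$ then commutators of $d$th powers are central in $R$ and have order dividing $p$, so $R_3=R_2^{\,p}=1$. Since $p$ divides $\binom{m}{2}$, we have $(gh)^m=g^mh^m[h,g]^{\binom m2}=g^mh^m$ for $g,h\in R$, and therefore $R^m=1$. In both cases $R$ is a finite $p$-group for which the subgroup \eqref{eq_jennings} is trivial.

Let $w=v$ hold in $G_n$ and let $\phi:\Sigma^*\to H$ be a morphism. Its linear extension maps $J$ into the kernel of $\Fp H\to\Fp[H/R]$, which is $\omega\,\Fp H=\Fp H\,\omega$. By Proposition~\ref{prop_criterion}, the element $g=\phi(w)\phi(v)^{-1}$ satisfies $g-1\in\omega^n\,\Fp H$. In particular $g\in R$. Decomposing $\Fp H$ along the cosets of $R$ gives $g-1\in\omega^n$, so $g=1$.

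For the last statement, note that \eqref{eq_laws2} and \eqref{eq_laws3} can be written as monoid identities by replacing inverses with positive powers, and that the first law in each list forces a monoid to be a group.
\end{proof}

\begin{theorem}\label{thm_two}
If $F$ has characteristic $p>0$ then the following identities form a basis for $T_2(F,D)$:
\begin{align*}
xy\,x^{dp}\,zx &= xyzx,\\
xyz\,x^dy^d\,xy &= xyz\,y^dx^d\,xy,\\
xyz\,(x^{dp-1}y^{dp-1}xy)^p\,xy &= xyzxy.
\end{align*}
\end{theorem}
\begin{proof}
The identities hold in $T_2$ by \eqref{eq_laws2} and Lemma~\ref{lemma_context}. Take them as $\Lambda$, and let $A$ be an alphabet. The first identity shows that $a^{dp}\approx 1$ for every $a\in A$, so $M_A$ is a group. This group satisfies $\Lambda$, and so by cancellation it satisfies \eqref{eq_laws2}. By Lemma~\ref{lemma_groups} it satisfies every identity of $G_2=S_2$, and Corollary~\ref{cor_reduction} applies.
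\end{proof}

\begin{example}
The $27$-element monoid $T_2(\mathbb{F}_3)$ has the basis
$$xyx^6zx=xyzx,\quad xyzx^2y^2xy=xyzy^2x^3y,\quad xyz(x^5y^5xy)^3xy=xyzxy.$$
\end{example}

\section{The Monoid $S_3$}
\label{sec_S3}

The monoid $S_3$ is not a group, but it is a union of groups. Its singular elements are those with $(2,2)$ entry zero. They form an ideal, and all have rank exactly $2$. Consequently, multiplying a singular element on the right by an element of $S_3$ does not change its column space, and multiplying it on the left does not change its kernel.

\begin{lemma}\label{lemma_S3}
The monoid $S_3$ satisfies $x^{e+1}=x$. If $\varepsilon\in S_3$ is a singular idempotent then $\varepsilon S_3\varepsilon$ is a group which embeds in $G_3$.
\end{lemma}
\begin{proof}
Invertible elements satisfy $x^e=1$. If $x$ is singular then $x$ and $x^2$ have the same rank, so $F^3$ is the direct sum of the column space and the kernel of $x$. On the two-dimensional column space $x^d$ acts unipotently, so $x^e$ acts as the identity. Thus $x^e$ is the projection onto the column space along the kernel, and $x^{e+1}=x$.

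Each $h\in\varepsilon S_3\varepsilon$ has the same column space and kernel as $\varepsilon$, so $h^e=\varepsilon$. Hence $\varepsilon S_3\varepsilon$ is a group, and $h\mapsto h+1-\varepsilon$ embeds it in $G_3$.
\end{proof}

The next two lemmas relate the $\mathcal{R}$-relation of $S_3$ to the identities of $G_2$.

\begin{lemma}\label{lemma_columns}
Let $U=V$ be an identity of $G_2$ in the letters $x_1,x_2$, and put
$$B=x_1x_2x_3\,U\,x_4x_5 \quad\text{and}\quad B'=x_1x_2x_3\,V\,x_4x_5.$$
Then $B^eB'=B'$ holds in $S_3$.
\end{lemma}
\begin{proof}
Let $\phi$ be a morphism to $S_3$. Since $\phi(B)^e$ is a projection onto the column space of $\phi(B)$, it suffices to show that $\phi(B)$ and $\phi(B')$ have the same column space. If $\phi(x_1x_2x_3)$ is singular then both share its column space. Otherwise the lower right $2\times2$ submatrices of $\phi(x_1)$ and $\phi(x_2)$ lie in $G_2$, so those of $\phi(B)$ and $\phi(B')$ coincide. The column space of an element of $S_3$ is determined by this submatrix, because it always contains the first standard basis vector.
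\end{proof}

For $a\in\supp(u)$, let $u_{<a}$ denote the prefix of $u$ preceding the first occurrence of $a$.

\begin{lemma}\label{lemma_prefix}
Suppose $u=v$ holds in $S_3$. Then $u$ and $v$ have the same support, their letters make their first appearances in the same order, and $u_{<a}=v_{<a}$ holds in $G_2$ for each $a\in\supp(u)$.
\end{lemma}
\begin{proof}
Let $L$ be the monoid of matrices $\left(\begin{smallmatrix}x&y\\0&1\end{smallmatrix}\right)$ with $x\in D\cup\{0\}$ and $y\in F$. It embeds in $S_3$ as a lower right block, so satisfies $u=v$. Looking at $(1,1)$ entries shows that the two sides of any identity of $L$ have the same support.

Fix $a\in\supp(u)$ and give the other letters arbitrary values in $L$. Say $u_{<a}$ takes the value $\left(\begin{smallmatrix}x&y\\0&1\end{smallmatrix}\right)$. If we send $a$ to the left zero $\left(\begin{smallmatrix}0&\lambda\\0&1\end{smallmatrix}\right)$ of $L$, then the value of $u$ has $(1,2)$ entry $x\lambda+y$. Comparing with $v$ for $\lambda=0$ and $\lambda=1$, we see that $u_{<a}=v_{<a}$ holds in $L$. In particular $u_{<a}$ and $v_{<a}$ have the same support, which gives the claim about order. Finally $G_2$ embeds in $L\times L$, being the direct product of the scalar matrices with the group of units of $L$.
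\end{proof}

We come to the central step of the argument, in which identities in boundedly many letters are made to control an identity in arbitrarily many. This is possible because the ideal $I^3$ is spanned by elements built from a bounded number of words, however large the alphabet.

\begin{theorem}\label{thm_linear}
Let $M$ be a monoid satisfying all identities of $S_3$ in at most eight letters, and let $\phi:\Sigma^*\to M$ be a surjective morphism. Let $f=\phi(z)^e$, where $z$ is a word with support $\Sigma$. If $w=v$ is an identity of $T_3$ over $\Sigma$, then $f\phi(w)f=f\phi(v)f$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lemma_cr} and \ref{lemma_S3}, $H=fMf$ is a group with identity $f$, in which inverses are $(e-1)$th powers.

We first explain how to transfer equations from $S_3$ to $M$. Consider an equation between two products of copies of $f$ and of elements $x_1,\dots,x_7$ ranging over $M$. Replacing $f$ by the word $(x_0x_1\cdots x_7x_0)^e$ turns it into an identity in eight letters. This word takes the value $f$ whenever $x_0=f$, so the equation is valid in $M$ provided the identity holds in $S_3$. Under an evaluation in $S_3$ the word becomes an idempotent $\varepsilon$, which is singular unless all the $x_i$ are invertible. It is therefore enough to verify the equation, with $\varepsilon$ in place of $f$, in two cases:
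\begin{itemize}
\item[(a)] $\varepsilon=1$ and $x_1,\dots,x_7\in G_3$;
\item[(b)] $\varepsilon$ is a singular idempotent of $S_3$ and $x_1,\dots,x_7\in S_3$.
\end{itemize}
For instance, in both cases the elements $\varepsilon x_i\varepsilon$ lie in a group which embeds in $G_3$. So $H$ satisfies \eqref{eq_laws3}, and hence all identities of $G_3$ by Lemma~\ref{lemma_groups}.

For $s,t\in M$ define
$$c(s,t)=(fstf)(fsftf)^{-1}\in H.$$
We claim that the following hold in $M$:
\begin{itemize}
\item[(1)] $c(s,t)^p=f$;
\item[(2)] $c(s,t)$ commutes with $h^d$ and with $[g,h]$ for all $g,h\in H$;
\item[(3)] if $s,r,r',a_1,b_1,a_2,b_2\in M$, and for $i=1,2$ the pair $(u_i,v_i)$ is either $(a_ib_i,b_ia_i)$ or $(a_i^{d+1},a_i)$, then
$$c(s,u_1ru_2r')\,c(s,v_1rv_2r') \ = \ c(s,u_1rv_2r')\,c(s,v_1ru_2r').$$
\end{itemize}
Each equation involves at most seven elements besides $f$, so we need only check cases (a) and (b). In case (a) every $c(s,t)$ is $1$ and there is nothing to prove.

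In case (b), $\varepsilon$ has diagonal $(1,0,1)$. Write $E=E_{1,3}$, and note that $xE=x_{1,1}E$ and $Ex=x_{3,3}E$ for every upper triangular $x$. The matrices $\varepsilon s(1-\varepsilon)$ and $(1-\varepsilon)t\varepsilon$ are strictly upper triangular, so their product $\varepsilon st\varepsilon-\varepsilon s\varepsilon t\varepsilon$ is a scalar multiple of $E$. Let $x\mapsto\tilde x=x/x_{3,3}$, which is an endomorphism of $S_3$. Multiplying on the right by $(\varepsilon s\varepsilon t\varepsilon)^{-1}$, we obtain
\begin{equation}\label{eq_c}
c(s,t) \ = \ \varepsilon+\varepsilon\tilde s(1-\varepsilon)\tilde t\varepsilon \ \in \ \varepsilon+FE.
\end{equation}
Now $(\varepsilon+\lambda E)(\varepsilon+\mu E)=\varepsilon+(\lambda+\mu)E$, which gives (1). In the group $\varepsilon S_3\varepsilon$, commutators and $d$th powers have $(1,1)$ and $(3,3)$ entries equal to $1$, so commute with $E$; this gives (2). By \eqref{eq_c}, the two sides of (3) differ by the matrix
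$$\varepsilon\tilde s(1-\varepsilon)\,(\tilde u_1-\tilde v_1)\,\tilde r\,(\tilde u_2-\tilde v_2)\,\tilde r'\varepsilon.$$
Each $\tilde u_i-\tilde v_i$ is strictly upper triangular, so the product of the factors following $1-\varepsilon$ is a multiple of $E$. Since $(1-\varepsilon)E=0$, this proves (3).

Returning to $M$, let $N$ be the normal subgroup of $H$ generated by all the $c(s,t)$. The sets of $d$th powers and of commutators are closed under conjugation, so by (2) they centralise $N$. By (1), each conjugate of a $c(s,t)$ has order dividing $p$, and so is itself a $d$th power. Hence $N$ is abelian of exponent dividing $p$, and we may view it as a vector space over $K=\Fp$.

Let $\sigma:\Sigma^*\to H$ be the morphism with $\sigma(a)=f\phi(a)f$ for $a\in\Sigma$. Then $N$ is a left $K\langle\Sigma\rangle$-module, with a word $s$ acting by $s\cdot x=\sigma(s)x\sigma(s)^{-1}$. Because commutators and $d$th powers centralise $N$, the ideal $I$ annihilates this module.

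For words $s,t$ we abbreviate $c(\phi(s),\phi(t))$ to $c(s,t)$, and put
$$\delta(s)=f\phi(s)f\,\sigma(s)^{-1}\in H.$$
The definitions give $\delta(st)=c(s,t)\,\delta(s)\,\sigma(s)\delta(t)\sigma(s)^{-1}$. As $\delta(s)=f$ when $|s|\leq 1$, induction shows that $\delta$ takes values in $N$. Write $N$ additively, and extend $\delta$ linearly and $c$ bilinearly to $K\langle\Sigma\rangle$. For $\xi,\eta\in K\langle\Sigma\rangle$ we then have
\begin{equation}\label{eq_delta}
\delta(\xi\eta) \ = \ c(\xi,\eta)+\pi(\eta)\,\delta(\xi)+\xi\cdot\delta(\eta),
\end{equation}
where $\pi(\eta)$ is the sum of the coefficients of $\eta$.

The ideal $I^3$ is spanned by products $\xi\eta$ with $\xi\in I$ and $\eta=(u_1-v_1)r(u_2-v_2)r'$, where $r,r'$ are words and each $u_i-v_i$ is one of the defining generators of $I$. For such a product, the first term on the right of \eqref{eq_delta} vanishes by (3), the second because $\pi(\eta)=0$, and the third because $I$ annihilates $N$. Thus $\delta(I^3)=0$.

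By Proposition~\ref{prop_criterion} we have $w-v\in I^3$, so $\delta(w)=\delta(v)$. Also $\sigma(w)=\sigma(v)$, since $w=v$ holds in $G_3$ and hence in $H$. It follows that $f\phi(w)f=f\phi(v)f$.
\end{proof}

\section{A Finite Basis for $T_3$}
\label{sec_three}

Throughout this section $\Lambda$ is the set of all identities of $T_3$ in at most ten letters, and $A$ is an alphabet. We do not distinguish between a word over $A$ and its class in $M_A$ when using Green's relations. Our aim is to verify the hypothesis of Corollary~\ref{cor_reduction}. We first show that $M_A$ is completely regular. Then, as is customary for such semigroups (see \cite{PR99}), we deal separately with the $\mathcal{H}$-class of an element and with its position inside that class.

\begin{lemma}\label{lemma_regular}
We have $w^{e+1}\approx w$ for every $w\in A^*$.
\end{lemma}
\begin{proof}
We use induction on $|w|$, the empty word being trivial. By Lemmas~\ref{lemma_context} and \ref{lemma_S3} the identity $xy\,x^{e+1}zx=xy\,x\,zx$ lies in $\Lambda$, and this deals with $|w|=1$.

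Now let $w=arb$ with $a,b\in A$ and $r\in A^*$. By induction $ar\approx(ar)^{e+1}$ and $rb\approx(rb)^{e+1}$. Both $w$ and $w^{e+1}$ begin with $ar$ and end with $rb$, so
\begin{equation}\label{eq_pad}
w\approx(ar)^e\,w\,(rb)^e \quad\text{and}\quad w^{e+1}\approx(ar)^e\,w^{e+1}\,(rb)^e.
\end{equation}
Let $P$ and $Q$ have supports containing $A$, and suppose first that $a\neq b$. Then $P(ar)^e\,w\,(rb)^eQ$ has a factor which is an image of
$$y_1h_1y_2h_2xh_3\;(yxz)\;h_4xh_5z_1h_6z_2,$$
with $x\mapsto r$, $y\mapsto a$, $z\mapsto b$ and the bracketed factor mapping to the central $w$. Here $(y_1,y_2)$ and $(z_1,z_2)$ are the orderings of $\{y,z\}$ which match chosen occurrences of $a$ and $b$ in $P$ and in $Q$. By Lemmas~\ref{lemma_context} and \ref{lemma_S3}, replacing $yxz$ by $(yxz)^{e+1}$ in this word gives an identity of $T_3$ in nine letters. Hence
$$P(ar)^e\,w\,(rb)^eQ \ \equiv \ P(ar)^e\,w^{e+1}\,(rb)^eQ.$$
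If $a=b$ the same conclusion follows using $yh_1xh_2\,(yxy)\,h_3xh_4y$. So the right-hand sides in \eqref{eq_pad} are $\approx$-related, as required.
\end{proof}

Lemma~\ref{lemma_cr} is therefore available in $M_A$. It lets us apply identities of $S_3$ to whole words, even when only their individual letters are known to appear on each side.

\begin{lemma}\label{lemma_apply}
Let $U=V$ be an identity of $S_3$ in the letters $x_1,\dots,x_k$, let $\phi$ be a substitution with values in $A^*$, and let $s,t\in A^*$. Put $C=\supp(s)\cap\supp(t)$. Then $s\phi(U)t\approx s\phi(V)t$ in each of the following cases:
\begin{itemize}
\item[(i)] $k\leq 8$ and $\phi(x_i)\in C^*$ for all $i$;
\item[(ii)] $k\leq 6$, $\phi(x_i)\in C^*$ for all $i<k$, and $\phi(x_k)$ is a single letter.
\end{itemize}
\end{lemma}
\begin{proof}
Put $X=x_1\cdots x_k$ in case (i) and $X=x_1\cdots x_{k-1}$ in case (ii). By Lemma~\ref{lemma_cr} we have $s\approx s(s\phi(X)s)^e$, and similarly for $t$. So we may assume that $\phi(X)$ is a factor of both $s$ and $t$. By Lemma~\ref{lemma_context}, $\Lambda$ contains
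$$Xh_1\,U\,h_2X=Xh_1\,V\,h_2X$$
in case (i), and
$$x_kh_0Xh_1\,U\,h_2Xh_3x_k=x_kh_0Xh_1\,V\,h_2Xh_3x_k$$
in case (ii). If the supports of $P$ and $Q$ contain $A$, then one step using this identity transforms $Ps\phi(U)tQ$ into $Ps\phi(V)tQ$. In case (ii) the outer copies of $x_k$ are matched with letters of $P$ and $Q$.
\end{proof}

\begin{lemma}\label{lemma_R}
Let $g\in A^*$ have support $C$ and let $a\in A$. If $r,r'\in C^*$ and $r=r'$ holds in $G_2$, then $gra\gR gr'a$ in $M_A$.
\end{lemma}
\begin{proof}
Define a congruence $\theta$ on $C^*$ by
$$r\mathrel{\theta}r' \iff gsrta\gR gsr'ta \text{ in } M_A \text{ for all } s,t\in C^*.$$
By Lemma~\ref{lemma_groups} it suffices to show that $C^*/\theta$ satisfies each identity $U=V$ of $G_2$ in two letters $x_1,x_2$. So let $\phi(x_1),\phi(x_2),s,t\in C^*$, and put $g'=gs$. Extend $\phi$ by
$$\phi(x_3)=g'\big(\phi(x_1x_2)g'\big)^{e-1},\qquad \phi(x_4)=t,\qquad \phi(x_5)=a.$$
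Then $\phi(x_1x_2x_3)=(\phi(x_1x_2)g')^e$. By Lemma~\ref{lemma_cr} this is an idempotent $\mathcal{L}$-related to $g'$, and so is a right identity for $g'$. With $B$ and $B'$ as in Lemma~\ref{lemma_columns}, it follows that
$$g'\phi(B)\approx gs\phi(U)ta \quad\text{and}\quad g'\phi(B')\approx gs\phi(V)ta.$$
Lemmas~\ref{lemma_columns} and \ref{lemma_apply}(ii) give
$$g'\phi(B')g' \ \approx \ g'\phi(B)^e\phi(B')g'.$$
The left-hand side is $\mathcal{R}$-related to $g'\phi(B')$ by Lemma~\ref{lemma_cr}, so $g'\phi(B')$ is a right multiple of $g'\phi(B)$ in $M_A$. Exchanging $U$ and $V$ shows that the two are $\mathcal{R}$-related. Hence $\phi(U)\mathrel{\theta}\phi(V)$.
\end{proof}

\begin{lemma}\label{lemma_H}
If $u,v\in A^*$ and $u=v$ holds in $S_3$, then $u\gH v$ in $M_A$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_prefix} we may assume that both words are non-empty, with letters $b_1,\dots,b_k$ listed in their common order of first appearance. Let $u^{(i)}$ and $v^{(i)}$ be the prefixes ending with the first occurrence of $b_i$. We show by induction that $u^{(i)}\gR v^{(i)}$. For $i=1$ both words are $b_1$.

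Suppose the claim holds for some $i<k$, and put $a=b_{i+1}$ and $g=(u^{(i)})^e$. The idempotent $g$ is a left identity for $u^{(i)}$ and $v^{(i)}$, which are prefixes of $u_{<a}$ and $v_{<a}$ respectively. The words $g$, $u_{<a}$ and $v_{<a}$ all have support $\{b_1,\dots,b_i\}$. So Lemmas~\ref{lemma_prefix} and \ref{lemma_R} give
$$u^{(i+1)} \ \approx \ g\,u_{<a}\,a \ \gR \ g\,v_{<a}\,a \ \approx \ v^{(i+1)}.$$
This completes the induction, and Lemma~\ref{lemma_cr} now yields $u\gR u^{(k)}\gR v^{(k)}\gR v$.

Reflection in the anti-diagonal is an anti-automorphism of both $T_3$ and $S_3$. Hence reversal of words preserves $\Lambda$, the relation $\approx$ and the identities of $S_3$. Applying the above to the reversed words gives $u\gL v$.
\end{proof}

\begin{theorem}\label{thm_three}
If $F$ has characteristic $p>0$ then the identities of $T_3(F,D)$ in at most ten letters form a basis for it, and $T_3(F,D)$ is finitely based.
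\end{theorem}
\begin{proof}
Let $u=v$ be an identity of $S_3$ over $A$. By Corollary~\ref{cor_reduction}, the first assertion will follow if we show that $u\approx v$. Let $C$ be the common support of $u$ and $v$, and put $z=u^e$. By Lemma~\ref{lemma_H}, $z$ represents the identity of a subgroup of $M_A$ containing both $u$ and $v$.

Define a congruence $\theta$ on $C^*$ by
$$r\mathrel{\theta}r' \iff srt\approx sr't \text{ for all words } s,t \text{ with support } C.$$
By Lemma~\ref{lemma_apply}(i), $C^*/\theta$ satisfies all identities of $S_3$ in at most eight letters. By Lemma~\ref{lemma_context}, $zuz=zvz$ holds in $T_3$. Theorem~\ref{thm_linear}, with $f$ the class of $z$, now gives $z^2uz^2\mathrel{\theta}z^2vz^2$. Therefore
$$u \ \approx \ z^3uz^3 \ \approx \ z^3vz^3 \ \approx \ v.$$

Let $F_0$ be the finite subfield of $F$ generated by $D$. By Proposition~\ref{prop_criterion}, $T_3(F,D)$ has the same identities as the finite monoid $T_3(F_0,D)$. By Birkhoff's theorem, those in at most ten letters follow from finitely many of them.
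\end{proof}

In higher dimensions we can appeal to the theorem of Gusev, Sapir and Volkov \cite{GSV25} that the monoid $IC_4$ of order-preserving extensive partial injections of a four-element chain lies in no variety generated by a finitely based finite semigroup. The negative half of the following corollary is essentially due to them; see also \cite{HLV26, VG03}.

\begin{corollary}\label{cor_finitefield}
If $F$ has positive characteristic then $T_n(F,D)$ is finitely based if and only if $n\leq 3$. In particular, the monoid of all $n\times n$ upper triangular matrices over a finite field is finitely based if and only if $n\leq 3$.
\end{corollary}
\begin{proof}
The monoid $T_1$ has the basis $xy=yx$, $x^{d+1}=x$, and the cases $n=2,3$ are Theorems~\ref{thm_two} and \ref{thm_three}. For $n\geq4$ we may again replace $F$ by the finite field $F_0$. Representing partial injections by matrices of zeros and ones embeds $IC_4$ in $T_n(F_0,D)$, so the latter is not finitely based.
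\end{proof}

\section{Characteristic Zero}
\label{sec_zero}

Now let $F$ have characteristic zero. The coefficients of our polynomials are then ordinary integers, and Theorem~\ref{thm_blocks} works in the opposite direction: it shows that short identities cannot alter words whose runs of letters grow quickly. The argument covers all dimensions at once, although we claim no novelty for the low-dimensional cases treated in \cite{HLV26, V15}.

\begin{lemma}\label{lemma_isoterm}
Suppose that $n=3$, or that $n=2$ and $d>1$. Let $w\in\{x,y\}^*$ contain at most one $y$. If $w=v$ holds in $G_n$, then $v$ is the same word as $w$.
\end{lemma}
\begin{proof}
The matrix $1+E_{1,2}$ has infinite order, so each letter occurs equally often in $w$ and $v$. If the words are distinct then they are $x^iyx^j$ and $x^{i'}yx^{j'}$ with $i+j=i'+j'$ and $i\neq i'$. By cancellation $G_n$ satisfies $x^ky=yx^k$ for some $k\geq1$. But $(1+E_{1,2})^k=1+kE_{1,2}$ does not commute with $1+E_{2,3}$ when $n=3$, nor with the diagonal matrix with entries $\zeta,1$ when $n=2$ and $1\neq\zeta\in D$.
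\end{proof}

\begin{theorem}\label{thm_zero}
Let $F$ have characteristic zero. If $n\geq 3$, or if $n=2$ and $D$ is non-trivial, then $T_n(F,D)$ is not finitely based.
\end{theorem}
\begin{proof}
Suppose $\Lambda$ is a finite basis, and let $\ell\geq1$ bound the lengths of the words in it. Put $b=4\ell+1$. For $k\geq 1$ let $\mathcal{W}_k$ be the set of words
$$W=x^{t_1}y\,x^{t_2}y\cdots x^{t_k}y \qquad\text{with } b^j\leq t_j<2b^j \text{ for all } j.$$
The prefix of $W$ preceding the $j$th run $x^{t_j}$ has length at most $\sum_{i<j}2b^i\leq 4b^{j-1}$, and similarly $|W|\leq 4b^k$.

We claim that no step changes a word $W\in\mathcal{W}_k$. Consider a step replacing a factor $\phi(U)$ of $W$ by $\phi(V)$, where we may assume $U$ and $V$ are non-empty. Let $n'=\min(n,3)$. Then $U=V$ holds in $T_{n'}$, so by Theorem~\ref{thm_blocks} the words $U$ and $V$ have the same skeleton, and their corresponding blocks give identities $\phi(U_i)=\phi(V_i)$ of $G_{n'}$.

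Suppose some $\phi(U_i)$ contains two occurrences of $y$. Then it covers an entire run $x^{t_j}$ of $W$. Every letter of $U_i$ also occurs in $U$ before this block, so its image under $\phi$ is a factor of the prefix of $W$ preceding that run. Hence
$$t_j \ \leq \ |\phi(U_i)| \ \leq \ 4\ell b^{j-1} \ < \ b^j,$$
which is a contradiction. So each $\phi(U_i)$ contains at most one $y$, and is the same word as $\phi(V_i)$ by Lemma~\ref{lemma_isoterm}. This proves the claim.

Since $\Lambda$ is a basis, no two distinct words of $\mathcal{W}_k$ form an identity of $T_n$. By Proposition~\ref{prop_criterion}, they are therefore distinguished by the numbers of factorisations in condition (ii). Over a two-letter alphabet there are $c$ such numbers, with $c$ depending only on $n$ and $d$, and each is an integer between $0$ and $(4b^k)^{n-1}$. Thus
$$b^{k(k+1)/2} \ = \ |\mathcal{W}_k| \ \leq \ \big((4b^k)^{n-1}+1\big)^c,$$
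which is false for large $k$.
\end{proof}

The only case left is $T_2(F,\{1\})$, which is finitely based over every field by the theorem of Chen, Hu and Luo \cite{CHL16}. Combining this with Corollary~\ref{cor_finitefield} and Theorem~\ref{thm_zero} gives the full classification.

\begin{theorem}\label{thm_classification}
Let $F$ be a field, $D$ a finite subgroup of $F^\times$, and $n\geq 2$. The monoid $T_n(F,D)$ is finitely based if and only if either
\begin{itemize}
\item[(i)] $F$ has positive characteristic and $n\leq 3$; or
\item[(ii)] $F$ has characteristic zero, $n=2$ and $D$ is trivial.
\end{itemize}
\end{theorem}

\end{document}
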